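\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{The Number of Arithmetic Operations\\ Needed to Compute a GCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
  Euclid's algorithm and the binary algorithm take a number of steps
  proportional to $n$ on $n$-bit integers. The best bound previously known for
  any gcd algorithm based on the four arithmetic operations is $O(n/\log n)$.
  We prove that $O(\sqrt n)$ operations suffice, and that a randomized
  algorithm which never errs needs only $O((n\log n)^{1/3})$ operations in
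  expectation. We also prove that Euclid's algorithm is exactly optimal when
  inputs are classified by the length of their continued fraction. For every
  $\ell$ there are inputs on which it makes $\ell$ divisions and on which no
  deterministic gcd algorithm makes fewer than $\ell$ operations.\\

  \noindent{\bf Subject Class:} Primary 11Y16, 68W40. Secondary 68Q17, 68Q25
\end{abstract}

\section{Introduction}

Let $a$ and $b$ be positive integers smaller than $2^n$. Euclid's algorithm
finds $\gcd(a,b)$ with a number of divisions proportional to $n$, in the worst
case as well as on average \cite{knuth}. The binary algorithm of J.~Stein
\cite{stein} replaces the divisions by subtractions and shifts, and its cost is
again proportional to $n$. The constant for its average cost took forty years
to establish. R.~Brent \cite{brent} predicted it from a continuous model,
B.~Vall\'ee \cite{vallee} gave a rigorous analysis with another operator,
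G.~Maze \cite{maze} proved that Brent's model has a limiting distribution, and
I.~Morris \cite{morris} proved Brent's formula. These works tell us which of
several linear algorithms is the fastest. Our subject is the question behind
them: how many operations does a gcd really require?

We use the standard unit-cost model. A \emph{program} is a finite list of
instructions acting on finitely many integer registers, which initially hold
the inputs or $0$. An instruction stores in a register one of
$$
0,\quad 1,\quad u+v,\quad u-v,\quad uv,\quad \lfloor u/v\rfloor,\quad
u \bmod v=u-v\lfloor u/v\rfloor,
$$
where $u,v$ are contents of registers and $\lfloor u/0\rfloor=0$, or jumps if
$u<v$, or halts. Each instruction executed is one \emph{operation}. Quotients
and remainders are called \emph{divisions}. There are no bitwise operations, no
variable shifts and no indirect addressing. A \emph{randomized} program may also
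draw an integer uniformly from $\{0,\dots,v-1\}$.

Lower bounds in this model begin with Y.~Mansour, B.~Schieber and P.~Tiwari
\cite{mst}, who showed that the gcd requires $\Omega(\log\log n)$ operations.
L.~van den Dries and Y.~Moschovakis \cite{dm1,dm2} asked whether Euclid's
algorithm is ``optimal among its peers''. They proved that Stein's algorithm is
optimal up to a constant factor among algorithms based on addition,
subtraction, comparison, parity and halving. With arbitrary divisions they
obtained the lower bound $\Omega(\log n)$, and with multiplication as well the
bound $\Omega(\sqrt{\log n})$. The best upper bound we know of is the
$O(n/\log n)$ of N.~Bshouty \cite{bshouty}, which uses indirect addressing, see
\cite{lz}. The model is powerful, since A.~Shamir \cite{shamir} factors
integers in it with $O(n)$ operations. But this is no faster than Euclid's
algorithm.

We show that the exponent of $n$ can be lowered. The gcd can be computed with
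$$
O(\sqrt n) \mbox{ operations deterministically (Theorem \ref{det})},
$$
and, by a randomized program whose answer is always correct, with
$$
O\bigl((n\log n)^{1/3}\bigr) \mbox{ expected operations on every input
(Theorem \ref{rand})}.
$$
We then show in which sense Euclid's algorithm is optimal. For every $\ell$ we
give infinitely many pairs on which it makes $\ell$ divisions and on which every
deterministic gcd program makes at least $\ell$ operations. More precisely, no
number of extra operations that is bounded in terms of $\ell$ can save even one
division (Theorem \ref{opt}). Expressed in terms of $\ell$, the lower bound of
\cite{dm2} for this model is $\Omega(\sqrt{\log \ell})$.

The idea of the upper bounds is to spend $O(k)$ operations on building a few
integers of $2^{O(k)}$ bits, and then to use them in many rounds of $O(1)$
operations each. A similar balance between tables and rounds appears in the
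work of P.~Dymond and M.~Tompa \cite{dt} on parallel machines. A deterministic
round removes $k$ bits by the pigeonhole principle, as in the parallel algorithm
of R.~Kannan, G.~Miller and L.~Rudolph \cite{kmr}. A randomized round removes
about $k^2/\log k$ bits. Where Stein strips the factors $2$ from one difference,
it strips all small primes from many random combinations. This idea is due to
J.~Sorenson \cite{sorenson}, following L.~Adleman and K.~Kompella \cite{ak}.

To perform a round in $O(1)$ operations we need access to all the digits of the
operands at once. S.~Volkov \cite{volkov} showed that every function in uniform
$\TC$ is given by a fixed expression in the arithmetic operations, powers of two
of polynomial length, and bitwise conjunction. We need such a statement without
the conjunction, and we prove it in Sections 2 and 3. The two algorithms are in
Section 4. The lower bound is in Section 5, which can be read on its own.
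\\

We write $\log$ for the logarithm in base $2$ and $\ind{A}$ for the truth value,
$0$ or $1$, of a statement $A$. By $\TC$ we mean the class of functions of
non-negative integers, written in binary, that are computed by logtime-uniform
threshold circuits of constant depth and polynomial size. A number $K$ is
\emph{given in unary} if $2^K$ is one of the arguments. We use two known facts.

\begin{enumerate}
\item[(T1)] (See \cite{bis,immerman}.) For $f\in\TC$ there are an integer $d$
  and a first-order formula with majority quantifiers with the following
  property. When the arguments are written with $M\ge2$ digits, the value of $f$
  has at most $M^d$ digits, and its digit in position
  $i_1+i_2M+\dots+i_dM^{d-1}$ is the truth value of the formula at
  $(i_1,\dots,i_d)$. The variables range over $\{0,\dots,M-1\}$. The atomic
  formulas are $i<j$, $i+j=h$, $ij=h$, and ``digit $i$ of a given argument is
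  $1$''.
\item[(T2)] (See \cite{hab}.) The class $\TC$ contains iterated addition,
  iterated multiplication, integer division, and Chinese remaindering for
  distinct primes given in unary. It is closed under composition and under
  polynomially many parallel evaluations, hence under exhaustive search among
  polynomially many candidates.
\end{enumerate}

\section{Explicit polynomials and arrays}

The goal of this section is to manipulate long arrays with a bounded number of
operations, and in particular to test all their entries for zero
simultaneously.

In Sections 2 and 3, all objects are families depending on an integer $L\ge2$
and on a fixed number of integers $x_1,\dots,x_s$ in $[0,2^L)$. The letters $c$
and $e$ denote positive integers independent of $L$ and of the $x_i$. A
\emph{size} is a polynomial in $L$ with integer coefficients which is
non-negative for $L\ge2$.

An integer is \emph{explicit} if one fixed expression gives its value for all
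$L,x_1,\dots,x_s$. The expression must be built from the $x_i$ and from numbers
$2^m$, with $m$ a size, by means of $+$, $-$, $\times$ and
$\lfloor\cdot/\cdot\rfloor$. An explicit integer is bounded in absolute value by
some $2^{L^c}$. If $u$ and $v>0$ are explicit, then so are the nearest integer
$w=\lfloor (2u+v)/(2v)\rfloor$ to $u/v$ and the \emph{centered remainder}
$u-vw$.

A polynomial $F\in\Z[t_1,\dots,t_d]$, with $d$ fixed, is \emph{moderate} if for
some $c$ its degree is at most $L^c$ and its coefficients are bounded by
$2^{L^c}$. It is \emph{explicit} if it is moderate and $F(z_1,\dots,z_d)$ is
explicit whenever the integers $z_1,\dots,z_d$ are. A polynomial $F$ with
rational coefficients is explicit if $NF$ is an explicit integer polynomial for
some explicit integer $N>0$. The two definitions agree when $F$ has integer
coefficients. Explicit polynomials are clearly closed under sums, differences,
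products, division by a positive explicit rational number, and substitution of
explicit integer polynomials for the variables.

The first point of the next lemma is a device from \cite{bmst}.

\begin{lemma}\label{basic}
Let $m$ be a size.
\begin{enumerate}
\item If $F\in\Z[t]$ is moderate and $F(2^{L^c})$ is explicit for all $c$, then
  $F$ is explicit. In particular $t^m$ and $\sigma_m(t)=1+t+\dots+t^{m-1}$ are
  explicit, and so is $m=\sigma_m(1)$.
\item If $F(t_1,\dots,t_d)$ is explicit, so is its coefficient of $t_d^m$.
\item Let $F\in\Z[t]$ be moderate of degree less than $m$. Suppose that for
  every $c$ there is an explicit $G\in\Q[t]$ of degree less than $m$ whose
  coefficients are within $2^{-L^c}$ of those of $F$. Then $F$ is explicit.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be explicit, and take $Z=2^{L^c}>2|F(z)|+|z|$. Since
$F(Z)\equiv F(z)\pmod{Z-z}$, the number $F(z)$ is the centered remainder of
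$F(Z)$ modulo $Z-z$. The particular cases follow because $Z^m$ and
$(Z^m-1)/(Z-1)$ are explicit.

For the second point we may assume that $F$ has integer coefficients. Fix
explicit $z_1,\dots,z_{d-1}$, write $G(t)=F(z_1,\dots,z_{d-1},t)=\sum g_jt^j$,
and take $Z=2^{L^c}>2\sum|g_j|$. The nearest integer to $G(Z)/Z^m$ is
$\sum_{j\ge m}g_jZ^{j-m}$, and its centered remainder modulo $Z$ is $g_m$.

For the third point, let $z$ be explicit. We have
$|F(z)-G(z)|\le m(1+|z|)^m2^{-L^c}<1/2$ for $c$ large. So $F(z)$ is the nearest
integer to $G(z)$.
\end{proof}

An \emph{array} is a finitely supported function $v:\N^d\to\Q$. It is explicit
if its generating polynomial $\sum v(i_1,\dots,i_d)t_1^{i_1}\cdots t_d^{i_d}$ is
explicit. An array defined on $[0,M)^d$ is extended by zero. Computing with
arrays through their generating polynomials goes back to \cite{bms}.

\begin{lemma}\label{arrays}
Explicit arrays are closed under pointwise sums, under products, in which the
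factors may share some of their indices, and under summation over an index. If
$M\ge1$, $m$ and $m'$ are sizes, then the following arrays are explicit, where
$i,i_1,\dots,i_d$ range over $[0,M)$:
$$
1,\qquad i,\qquad \ind{j=mi+m'},\qquad \ind{j=i_1+i_2M+\dots+i_dM^{d-1}},\qquad
\gamma(i)=4^{-i}\binom{2i}{i}.
$$
\end{lemma}

\begin{proof}
Sums, and products in disjoint sets of indices, correspond to sums and products
of polynomials. To sum over an index, we set its variable equal to $1$. It
remains to show that two indices can be identified.

Let $N$ be a size exceeding all indices in the support. If $F(s)=\sum F_js^j$,
where the $F_j$ may involve other variables, then the coefficient of $s^{N-1}$
in $F(s)\sigma_N(ts)$ is $\sum F_jt^{N-1-j}$. Thus an index can be reversed. If
$v(i,j)$ is explicit, then so is $G(t,s)=\sum v(i,j)t^is^{N-1-j}$. The
coefficient of $s^{N-1}$ in $G(ts,s)$ is $\sum v(i,i)t^i$, as required.

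The array $1$ is generated by $\sigma_M(t)$. For $i<M$ the coefficient of $t^i$
in $\sigma_M(t)^2$ is $i+1$, which gives the array $i$. The next two arrays are
generated by $s^{m'}\sigma_M(ts^m)$ and $\prod_h\sigma_M(t_hs^{M^{h-1}})$.
Identifying the two indices of $\sigma_M(t(1+s)^2)$ gives $\binom{2i}{i}$.
Reversing $\sigma_M(4t)$ and dividing by $4^{M-1}$ gives $4^{-i}$.
\end{proof}

These rules only apply polynomials of bounded degree to the entries of an array.
To go further, we store the entries as the values of one polynomial on disjoint
intervals, raise a polynomial to a high power, and read the new values by
integration.

\begin{lemma}\label{zero}
Let $M$ be a power of $L$, and let $v$ be an explicit integer array on $[0,M)^d$
whose entries are bounded in absolute value by a power of $L$. Then the array
$\ind{v=0}$ on $[0,M)^d$ is explicit.
\end{lemma}

\begin{proof}
By Lemma \ref{arrays} we can square the entries, and we can pass from $d$
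indices to one index and back. So we assume that $d=1$ and $0\le v(i)\le V$,
where $V$ is a power of $L$. Let $K=L^e$ with $e$ large, and put
$$
D=2KM,\qquad \eta=2\exp\left(-\frac K{4M}\right),\qquad
\delta=D\exp\left(-\frac{K}{4MV}\right).
$$
The constants in the symbols $O(\delta)$ below are absolute.

Let $B_r(t)=\binom Dr t^r(1-t)^{D-r}$. The array of the coefficients of all the
$B_r$ is explicit, since $\sum_rB_r(t)s^r=(1-t+ts)^D$. By Hoeffding's inequality
for the binomial distribution,
\begin{equation}\label{hoeffding}
\sum_{|r/D-t|\ge 1/(4M)}B_r(t)\le\eta\qquad (0\le t\le1).
\end{equation}
The array $r\mapsto v(\lfloor r/(2K)\rfloor)$ is generated by
$\sigma_{2K}(s)\sum_iv(i)s^{2Ki}$. Hence the polynomials
$$
H(t)=\sum_{r=0}^{D}v\bigl(\lfloor r/(2K)\rfloor\bigr)B_r(t)
\quad\mbox{and}\quad \Phi(t)=\frac{(V-H(t))^K}{V^K}
$$
are explicit. On $[0,1]$ we have $0\le H\le V$ and $0\le\Phi\le1$.

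For $0\le i<M$, let $J_i$ be the closed interval of center $(2i+1)/(2M)$ and
radius $1/(4M)$. By (\ref{hoeffding}), $|H-v(i)|\le V\eta$ on $J_i$. If $v(i)=0$,
then $\Phi\ge1-K\eta$ on $J_i$. If $v(i)\ge1$, then $H\ge1/2$ and
$\Phi\le\exp(-K/(2V))$ on $J_i$. In both cases
\begin{equation}\label{plateau}
\Phi(t)=\ind{v(i)=0}+O(\delta)\qquad(t\in J_i).
\end{equation}
The polynomial $\beta_i=(D+1)B_{2Ki+K}$ is a probability density on $[0,1]$. By
(\ref{hoeffding}) it is $O(\delta)$ outside $J_i$.

We now need an explicit approximation to the integral over $[0,1]$. Define
$$
\Lambda\Bigl(\sum_j G_jt^j\Bigr)=\sum_j\gamma(j)G_j,\quad\mbox{so that}\quad
\Lambda(G)=\frac1\pi\int_0^1\frac{G(t)\,dt}{\sqrt{t(1-t)}}.
$$
Let $u(t)=\sum_{j<K}\gamma(j)t^j$ and $w(t)=t(1-t)u(t)u(1-t)$, which are explicit.
The sequence $\gamma(j)$ decreases and $\sum_{j\ge0}\gamma(j)t^j=(1-t)^{-1/2}$.
Therefore $1-t^K\le\sqrt{1-t}\,u(t)\le1$ on $[0,1]$. The function
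$\omega(t)=w(t)/\sqrt{t(1-t)}$ thus takes its values in $[0,1]$, and on every
$J_i$ we have $\omega\ge1-t^K-(1-t)^K\ge1-\eta$. Together with (\ref{plateau}),
this gives
$$
\frac{\Lambda(\Phi\beta_iw)}{\Lambda(\beta_0w)}
=\frac{\int_0^1\Phi\beta_i\omega\,dt}{\int_0^1\beta_0\omega\,dt}
=\frac{\ind{v(i)=0}+O(\delta)}{1+O(\delta)}.
$$

The left-hand side is an explicit array in $i$. Indeed, we obtain
$\sum_i\beta_i(t)s^i$ from the $B_r$ by means of the array $\ind{r=2Ki+K}$. We
multiply this polynomial by $\Phi w$, multiply the coefficient of $t^js^i$ by
$\gamma(j)$, and sum over $j$. The denominator is a positive explicit number for
the same reason. Given $c$, the error is below $2^{-L^c}$ for all $L\ge2$ once
$e$ is large enough. The third point of Lemma \ref{basic} ends the proof.
\end{proof}

\section{Reading the digits of the operands}

We now show that, after a short preprocessing, any fixed function in $\TC$ can be
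evaluated with a bounded number of operations.

Call a non-negative integer \emph{readable} if the array of its binary digits is
explicit. A readable integer is explicit, as we see by evaluating the generating
polynomial at $2$. The number $2^m$ is readable for every size $m$. The proof of
the next lemma is an induction on formulas, as in \cite{volkov}.

\begin{lemma}\label{formula}
If $f\in\TC$ and $y_1,\dots,y_h$ are readable, then $f(y_1,\dots,y_h)$ is
readable.
\end{lemma}

\begin{proof}
Write the arguments with $M$ digits, where $M$ is a power of $L$, and consider
the formula given by (T1). We claim that the array of truth values of each
subformula is explicit.

If $w$ is an explicit integer array with $|w|\le M$, then
$$
\ind{w>0}=\sum_{0\le r<M}\ind{w-1-r=0}
$$
is explicit by Lemmas \ref{arrays} and \ref{zero}. The atomic formulas give the
digit arrays of the arguments and the arrays $\ind{j-i>0}$, $\ind{i+j-h=0}$ and
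$\ind{ij-h=0}$, all of which are explicit. Negation and conjunction are given by
$1-v$ and $vv'$. Finally, let $w$ be the sum of an explicit array of truth values
over the quantified variable. The existential quantifier gives $\ind{w>0}$ and
the majority quantifier gives $\ind{2w-M>0}$. This proves the claim. Merging the
$d$ free indices into one gives the digits of $f(y_1,\dots,y_h)$.
\end{proof}

So far the inputs have played no role. We use Lemma \ref{formula} to construct a
polynomial, independent of the inputs, which extracts all their residues modulo
small primes.

\begin{lemma}\label{read}
Each of the inputs $x_1,\dots,x_s$ is readable.
\end{lemma}

\begin{proof}
Let $x$ be one of them. By Chebyshev's estimate there is a power $M$ of $L$ such
that the product of the primes $p<M$ exceeds $2^L$. Put
$$
F(t)=\sum_{p<M}t^{\,pM+(x\bmod p)}.
$$
The exponents are distinct, so $F$ generates the digits of $F(2)$. By (T2), $x$
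is a $\TC$ function of $F(2)$ and $2^M$. By Lemma \ref{formula} it is enough to
prove that $F$ is explicit. By Lemma \ref{basic} it is enough to prove that
$F(Z)$ is explicit for every $Z=2^{L^c}$.

Let $W=Z^{M^2}$, so that $F(Z)<W$. Choose a size $K=2L^e$ with $2^K\ge MW$.
Define $P=\prod_{p<M}p^K$ and
$$
Q(X)=\sum_{p<M}\;\sum_{0\le r<p}
\left\lceil\frac{p^KZ^{pM+r}}{W}\right\rceil\frac{P}{p^K}
\left(1-(X-r)^{(p-1)K}\right)^K .
$$
The polynomial $Q$ is moderate and depends on $L$ alone. By (T2), the number $P$
and, for each fixed $h$, the number $Q(2^{L^h})$ are $\TC$ functions of $2^L$.
They are explicit by Lemma \ref{formula}. So $Q$ is explicit by Lemma
\ref{basic}, and hence so is $Q(x)$.

Consider the factor $(1-(x-r)^{(p-1)K})^K$ modulo $p^K$. It is $1$ if $p$ divides
$x-r$. Otherwise it is $0$, by Fermat's little theorem. Therefore $Q(x)/P$ is
congruent modulo $1$ to
$$
\theta=\sum_{p<M}\frac1{p^K}\left\lceil\frac{p^KZ^{pM+(x\bmod p)}}{W}\right\rceil,
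$$
and we have
$$
\frac{F(Z)}{W}\le\theta<\frac{F(Z)}W+\frac{M}{2^K}\le\frac{F(Z)+1}{W}\le1 .
$$
It follows that $F(Z)=\lfloor W\,(Q(x)\bmod P)/P\rfloor$, which is explicit.
\end{proof}

\begin{pr}\label{sim}
Let $f\in\TC$. Given $k\ge1$, a program can compute with $O(k)$ operations a
bounded number of integers, with the help of which it evaluates $f$ in $O(1)$
operations at any arguments of at most $2^k$ bits. All the numbers involved have
$2^{O(k)}$ bits. The constants depend on $f$ only.
\end{pr}

\begin{proof}
Take $L=2^k$. By Lemmas \ref{read} and \ref{formula}, $f(x_1,\dots,x_s)$ is
explicit. Each number $2^m$ in its expression is a quotient of two fixed products
of numbers among $2,2^L,\dots,2^{L^c}$, for some $c$. These are obtained from $2$
by $ck$ successive squarings.
\end{proof}

\section{Two fast gcd algorithms}

In this section we apply Proposition \ref{sim} to one round of a gcd algorithm.
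The preprocessing is paid for once and serves for all the rounds.

Both programs start by finding, by repeated squaring, the least $h\ge1$ with
$2^{2^h}>\max(a,b)$. This costs $O(\log n)$ operations, and we may take $n=2^h$
from then on. The parameter $k$ used below is then found by counting upwards, in
$O(k)$ operations.

\begin{lemma}\label{round}
There is a $\TC$ map which, given $a>b>0$ and $K=2^k\ge2$ in unary, returns a
pair $a'>b'\ge0$ with the same gcd $g$, such that $b'=0$ or $a'\le a/K$. Its
iteration reaches $(g,0)$ after at most $1+\log(a/g)/k$ steps.
\end{lemma}

\begin{proof}
By Dirichlet's approximation theorem there are coprime integers $p,q$ with
$0\le p\le q\le K$ and $|qb-pa|\le a/K$. There are also integers $p',q'$, at most
$K$ in absolute value, with $qp'-pq'=1$. We find the first quadruple with these
properties by exhaustive search. The numbers $c=|qb-pa|$ and $d=|q'b-p'a|$ have
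greatest common divisor $g$. We return $(d,0)$ if $c=0$, and $(c,d\bmod c)$
otherwise. This map is in $\TC$ by (T2). The bound on the number of steps holds
because the first entry never falls below $g$.
\end{proof}

\begin{thm}\label{det}
There is a deterministic program which computes the gcd of two positive integers
smaller than $2^n$ with $O(\sqrt n)$ operations.
\end{thm}

\begin{proof}
Let $k=\lceil\sqrt n\,\rceil$ and $K=2^k$. We compute $2^K$ by $k$ squarings and
iterate the map of Lemma \ref{round}. All its arguments have at most $2^{k+1}$
bits. By Proposition \ref{sim}, applied to each component of the map, the total
cost is $O(k+n/k)$.
\end{proof}

We turn to the randomized algorithm. For a large integer $k$, put
$$
y=2^k,\qquad u=\left\lfloor\frac{k}{2\log k}\right\rfloor .
$$
For $z\ge1$, let $\rho(z)$ be what remains of $z$ when all its prime factors
$p\le y^2$ are removed, with their multiplicities. We call $z$ \emph{rough} if
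$\rho(z)=z$. When $y^2$ is given in unary, $\rho$ is in $\TC$: we test in
parallel which powers of these primes divide $z$, multiply the maximal ones, and
divide. The next lemma is a variant of an estimate in \cite{sorenson}.

\begin{lemma}\label{smooth}
If $k$ is large enough and $B>20y^{2u}$ is an integer, then at least
$B/(5\sqrt y)$ integers $z$ with $1\le z<B$ satisfy $\rho(z)\le z/y^u$.
\end{lemma}

\begin{proof}
Let $z$ be uniform in $\{1,\dots,B-1\}$, and let $N$ be the number of primes in
$(y,y^2]$ that divide $z$. If $N\ge u$, then $\rho(z)\le z/y^u$.

Let $e_j$ be the $j$-th elementary symmetric function of the reciprocals of the
primes in $(y,y^2]$. By Mertens' theorem $e_1$ tends to $\ln2$, so we may assume
that $0.6<e_1<0.7$. A product $d$ of $u$ such primes is at most $(B-1)/20$, and
so divides $z$ with probability at least $0.95/d$. Hence
$$
\mathbb E\binom Nu\ge0.95\,e_u,\qquad
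\mathbb E\binom N{u+1}\le e_{u+1}\le\frac{e_1e_u}{u+1}.
$$
Bonferroni's inequality $\ind{N\ge u}\ge\binom Nu-u\binom N{u+1}$ now shows that
$N\ge u$ with probability at least $e_u/4$. Finally,
$$
e_u\ge\frac{(e_1-u/y)^u}{u!}\ge(2u)^{-u}\ge k^{-u}\ge y^{-1/2},
$$
and $(B-1)/4\ge B/5$.
\end{proof}

Let $a$ and $b$ be rough. A \emph{random round} draws $r$ and $r'$ independently
and uniformly from $\{0,\dots,b-1\}$, and considers the numbers
$$
c_i=(r+ir')a\bmod b\qquad(0\le i<y).
$$
It replaces $(a,b)$ by $(b,c)$, where $c$ is the least of the $\rho(c_i)$ with
$c_i\ne0$, and $c=b$ if all the $c_i$ vanish. When $y^2$ is given in unary, $c$
is a $\TC$ function of $a,b,r,r'$.

\begin{lemma}\label{rround}
Let $k$ be large enough, let $a,b<2^n$ be rough, and let $g=\gcd(a,b)$. Then $c$
is always a rough multiple of $g$, and $c\le b$. With probability at least
$1-n/y-5/\sqrt y$, both of the following hold:
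\begin{enumerate}
\item $\gcd(b,c)=g$,
\item $b/g\le20y^{2u}$ or $c\le b/y^u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=b/g$. Both $g$ and $B$ are rough. If $B=1$, then $c=b=g$ and there is
nothing to prove, so let $B>1$. We have $c_i=gz_i$, where
$z_i=(r+ir')(a/g)\bmod B$. Moreover $\rho(c_i)=g\rho(z_i)$ when $z_i\neq0$. This
proves the first assertion.

The number $a/g$ and the differences $i-j$, for $0\le j<i<y$, are invertible
modulo $B$. So the $z_i$ are uniform in $\{0,\dots,B-1\}$ and pairwise
independent. The number $B$ has at most $n$ prime factors, each larger than
$y^2$. Hence all the $z_i$ are coprime to $B$, except with probability at most
$y\cdot n/y^2$. In that case they are non-zero and the first point holds.

Suppose that $B>20y^{2u}$. Count the indices $i$ with $z_i\ne0$ and
$\rho(z_i)\le z_i/y^u$. By Lemma \ref{smooth} this count has mean
$\mu\ge\sqrt y/5$, and by pairwise independence its variance is at most $\mu$. By
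Chebyshev's inequality it vanishes with probability at most $1/\mu\le5/\sqrt y$.
When it does not vanish, $c\le gB/y^u=b/y^u$.
\end{proof}

\begin{thm}\label{rand}
There is a randomized program which, on any two positive integers smaller than
$2^n$, makes $O((n\log n)^{1/3})$ operations in expectation and returns their
gcd. It never returns a wrong answer, and it only draws integers smaller than the
larger input.
\end{thm}

\begin{proof}
For bounded $n$ we use Euclid's algorithm. Otherwise let $k$ be the least integer
with $k^3\ge n\log n$. By Proposition \ref{sim}, after $O(k)$ operations, each of
the finitely many $\TC$ functions used below costs $O(1)$ operations on arguments
of at most $2^{2k+1}$ bits. This length accommodates the operands, and also $y^2$
in unary.

We first compute $a_0=\rho(a)$, $b_0=\rho(b)$ and $g_1=\gcd(a/a_0,b/b_0)$. The
last number is the product, over the primes $p\le y^2$, of the largest power of
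$p$ dividing both $a$ and $b$. It is therefore given by a $\TC$ function. We have
$\gcd(a,b)=g_0g_1$, where $g_0=\gcd(a_0,b_0)$. We then repeat the following
attempt until it succeeds.
\begin{enumerate}
\item Starting from $(a_0,b_0)$, perform $3k$ random rounds. Call the result
  $(a_1,b_1)$.
\item Starting from $(b_1,a_1\bmod b_1)$, iterate the map of Lemma \ref{round}
  with $K=y$ until the second entry is zero, but at most $k$ times.
\item If the result has the form $(g',0)$ and $g'$ divides $a_0$ and $b_0$, return
  $g'g_1$.
\end{enumerate}
An attempt costs $O(k)$ operations. Every pair it produces consists of multiples
of $g_0$. So a number $g'$ that passes the test is equal to $g_0$, and the answer
is correct.

It remains to see that an attempt succeeds with probability at least $1/2$. The
two points of Lemma \ref{rround} hold in all $3k$ rounds, except with probability
at most $3k(n/y+5/\sqrt y)$, which tends to $0$. Suppose that they hold. Then
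$\gcd(a_1,b_1)=g_0$. For large $n$ we have $u\ge k/(3\log k)$ and $k\le n$, so
$$
\log\bigl(y^{3ku}\bigr)=3k^2u\ge\frac{k^3}{\log k}\ge n.
$$
The second entry of the pair therefore cannot be divided by $y^u$ in every round.
Since it never increases, we get $b_1/g_0\le20y^{2u}$. By Lemma \ref{round}, the
second stage reaches $(g_0,0)$ in at most $2u+2\le k$ steps, and the attempt
succeeds.
\end{proof}

\section{Exact optimality of Euclid's algorithm}

We now construct inputs on which a division can reveal at most one new Euclidean
remainder. The use of huge and highly divisible quotients, which turn integer
parts into rational functions, comes from \cite{mst}. What we add is an exact
account of the variables on which these rational functions depend.

Fix $\ell\ge1$. For $m\ge1$ and $\varepsilon\in\{0,1\}$, define
\begin{equation}\label{hard}
r_{\ell+1}=\varepsilon\,m!,\qquad r_\ell=2\,m!,\qquad
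r_{i-1}=q_ir_i+r_{i+1}\ \mbox{ with }\ q_i=(2^{r_i})!\quad(i=\ell,\dots,1).
\end{equation}
For $\varepsilon=0$, Euclid's algorithm makes exactly $\ell$ divisions on
$(r_0,r_1)$, and the gcd is $r_\ell$. For $\varepsilon=1$ the gcd is $r_\ell/2$.
We shall see that a program with fewer divisions cannot tell the two cases apart.

Write $r=(r_0,\dots,r_\ell)$, and let $X_0,\dots,X_\ell$ be indeterminates. A
statement holds \emph{eventually} if it holds for all large $m$ and for both
values of $\varepsilon$. All the $r_i$ are multiples of $m!$, and
$r_{i-1}\ge2^{r_i}$ for $1\le i\le\ell$. The value at $r$ of a fixed non-zero
polynomial is therefore dominated, as $m\to\infty$, by its lexicographically
leading term. This gives the following property.

\begin{enumerate}
\item[(S)] For every $\varphi\in\Q(X_0,\dots,X_\ell)$, the number $\varphi(r)$ is
  eventually defined, and its sign is eventually independent of $m$ and
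  $\varepsilon$. This sign is zero only if $\varphi=0$.
\end{enumerate}

For $0\le j\le\ell-1$, let $E_j=\Q(X_0,\dots,X_{j+1})$.

\begin{lemma}\label{floor}
Let $0\le j\le\ell-2$ and $\varphi\in E_j$. There is $\psi\in E_{j+1}$ such that
eventually $\lfloor\varphi(r)\rfloor=\psi(r)$.
\end{lemma}

\begin{proof}
Call $\varphi$ \emph{good} if there is $\chi\in E_{j+1}$ such that $\chi(r)$ is
eventually an integer and $\varphi(r)-\chi(r)$ stays bounded as $m\to\infty$. In
that case we apply (S) to $\varphi-\chi-h$ for finitely many integers $h$. This
shows that $\lfloor\varphi(r)-\chi(r)\rfloor$ is eventually equal to one constant
$h_0$, and we can take $\psi=\chi+h_0$. A sum of good functions is good. We prove
by descending induction on $i=j,\dots,0$ that every
$\varphi\in\Q(X_i,\dots,X_{j+1})$ is good.

Polynomial division with respect to $X_i$ gives
$$
\varphi=\sum_hc_hX_i^h+R,\qquad c_h\in\Q(X_{i+1},\dots,X_{j+1}),
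$$
where $R$ is a quotient of two integer polynomials, the numerator having the
smaller degree in $X_i$. Regard these two polynomials as polynomials in $X_i$. At
the point $r$, their coefficients are integers bounded by a fixed power of
$r_{i+1}$, and the leading coefficient of the denominator is eventually non-zero.
Since $r_i\ge2^{r_{i+1}}$, we get $R(r)\to0$. So $R$ is good.

Next, the denominator of the rational number $c_h(r)$ is bounded by a fixed power
of $r_{i+1}$, so it eventually divides $q_{i+1}$. By (\ref{hard}), $q_{i+1}$
divides $r_i-r_{i+2}$. Hence the element $\sum_hc_h(X_i^h-X_{i+2}^h)$ of
$E_{j+1}$ eventually takes integer values, and is good. It remains to treat
$$
\varphi'=\sum_hc_hX_{i+2}^h .
$$

If $i<j$, then $\varphi'\in\Q(X_{i+1},\dots,X_{j+1})$, and it is good by the
induction hypothesis. If $i=j$, then each $c_h$ is a rational function of the
single variable $X_{j+1}$. Replace each $c_h$ by its polynomial part. This changes
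$\varphi'(r)$ by $O(r_{j+2}^C/r_{j+1})$ for some constant $C$, which tends to $0$
because $j+2\le\ell$. We are left with a polynomial in $X_{j+1}$ and $X_{j+2}$
with rational coefficients. Without its constant term, this polynomial eventually
takes integer values, since $m!$ divides $r_{j+1}$ and $r_{j+2}$. So $\varphi'$
is good in this case too.
\end{proof}

We give a \emph{depth} to each value computed in a run of a program. Inputs and
constants have depth $0$. A sum, difference or product has the larger of the
depths of its operands. A quotient or remainder has that depth plus one. A run
which produces a value of depth $\ell$ thus contains $\ell$ nested divisions.

\begin{thm}\label{opt}
For all $\ell,T\ge1$ there is $m_0$ with the following property. Let $m\ge m_0$,
and let $(r_0,r_1)$ be the pair (\ref{hard}) with $\varepsilon=0$, on which
Euclid's algorithm makes exactly $\ell$ divisions. If a deterministic program
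computes the gcd of all pairs of positive integers, and halts on $(r_0,r_1)$
within $T$ operations, then it makes at least $\ell$ nested divisions on this
input.

In particular, taking $T=\ell$, every deterministic gcd program makes at least
$\ell$ operations on each of these pairs.
\end{thm}

\begin{proof}
Consider a straight-line sequence of at most $T$ assignments, starting from the
inputs $r_0,r_1$ and the constants, in which all values have depth less than
$\ell$. We claim that each value of depth $j$ is eventually equal to
$\varphi(r)$ for some $\varphi\in E_j$. This is clear for the inputs and
constants, and it is preserved by sums, differences and products. The operands of
a division are given by $\varphi_1,\varphi_2\in E_j$, where $j\le\ell-2$ is the
larger of their depths. If $\varphi_2=0$, the quotient is $0$. Otherwise we apply
Lemma \ref{floor} to $\varphi_1/\varphi_2$. The remainder is a polynomial in the
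operands and the quotient. This proves the claim.

Up to the names of the registers, there are only finitely many such sequences. So
we can choose $m_0$ such that, for $m\ge m_0$ and for each of them, all these
equalities hold for both values of $\varepsilon$. By (S) we can also arrange that
the signs of $\varphi_1(r)-\varphi_2(r)$ and $\varphi_1(r)-r_\ell$ do not depend
on $\varepsilon$, for all the functions $\varphi_1,\varphi_2$ that occur.

Let $m\ge m_0$. Suppose that a gcd program halts on the input with
$\varepsilon=0$ within $T$ operations, and only computes values of depth less
than $\ell$. Its assignments form one of the above sequences. On the input with
$\varepsilon=1$, every comparison has the same outcome, so the program executes
the same instructions. In both cases the output is $\varphi(r)$, for the same
function $\varphi$. For $\varepsilon=0$ it is $r_\ell$, since the program is
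correct. Hence it is also $r_\ell$ for $\varepsilon=1$, where the gcd is
$r_\ell/2$. This is a contradiction.
\end{proof}

\section{Conclusion}

Whether Euclid's algorithm can be beaten depends on the size of the partial
quotients. Suppose that $a/b$ is in lowest terms and has $\ell$ partial quotients
of at most $h$ bits each. Then $n=O(\ell h)$, and the gcd takes $o(\ell)$
operations as soon as $h=o(\ell)$, by Theorem \ref{det}. With randomization it is
enough that $h=o(\ell^2/\log\ell)$, by Theorem \ref{rand}. When the quotients are
unrestricted, Theorem \ref{opt} shows that $\ell$ operations are necessary.

Our algorithms use very long intermediate integers, so they do not improve the bit
complexity of the gcd. They also use multiplication, so they do not bear on the
conjecture of \cite{dm1} about algorithms that use remainders alone. The inputs of
Theorem \ref{opt} are too large to improve the known lower bound in terms of $n$.
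The true order of the deterministic cost thus lies between $\sqrt{\log n}$ and
$\sqrt n$, and we have not determined it.

Raising the lower bound beyond $\log n$ would settle a major open problem. Suppose
that the digits of the gcd can be computed in logarithmic space. The table of
successors of the polynomially many configurations of the machine is a $\TC$
function of the input, and composing such a table with itself is a $\TC$
operation. After $O(\log n)$ compositions, all the digits of the gcd can be read
from the table. By Proposition \ref{sim} this costs $O(\log n)$ operations in
total. A proof that no program computes the gcd with $O(\log n)$ operations would
therefore separate logarithmic space from polynomial time.

\end{document}
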